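# Dynamic Time Warping Under Translation in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dynamic Time Warping (DTW) distance under translation is the smallest DTW distance between one curve and a translate of another. For curves with $n$ vertices in the plane, Bringmann, Kisfaludi-Bak, Künnemann, Marx, and Nusser (SoCG 2022) gave a $(1+\varepsilon)$-approximation in time $\widetilde O(n^{2.5}/\varepsilon^2)$. They asked whether near-quadratic time is possible.

We show that it is. For curves with $n$ and $m$ vertices and any fixed norm on $\mathbb R^d$, we give a randomized algorithm with running time $\widetilde O(nm/\varepsilon^d)$ and a deterministic one with running time $\widetilde O(nm/\varepsilon^{d+1/2})$. Under the Exponential Time Hypothesis, the exponent must grow linearly with $d$. The main tool is a way to insert a few accurate rows into a coarse Monge matrix without losing the Monge property and without adding error.

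## 1 Introduction

Dynamic time warping compares two curves $\pi=(\pi_1,\dots,\pi_n)$ and $\sigma=(\sigma_1,\dots,\sigma_m)$ in $\mathbb R^d$ by aligning their vertices monotonically. A *traversal* is a path from $(1,1)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Its cost is the sum of $\|\pi_i-\sigma_j\|$ over its vertices $(i,j)$, and $d_{\rm DTW}(\pi,\sigma)$ is the least cost of a traversal. Dynamic programming finds this value in time $O(nm)$. A strongly subquadratic exact algorithm would refute the Strong Exponential Time Hypothesis [1, 9].

When only the shapes of the curves matter, one considers *DTW under translation*,
$$d^T_{\rm DTW}(\pi,\sigma)=\min_{\tau\in\mathbb R^d}d_{\rm DTW}(\pi,\sigma+\tau).$$
For the Euclidean norm and $m=1$, this is the geometric median problem, which is not solvable by radicals [7]. The natural goal is therefore an approximation scheme.

**Distance measures under translation.** The Fréchet distance under translation in the plane can be $(1+\varepsilon)$-approximated in time $O(n^2/\varepsilon^2)$ [3]. Other recent work treats the Earth Mover's distance [10] and the Chamfer distance [16].

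For DTW, the best bound we know of is due to Bringmann, Kisfaludi-Bak, Künnemann, Marx, and Nusser [8]. For $n\ge m$, constant $d$ and $L_p$-norms, they obtain a deterministic $(1+\varepsilon)$-approximation in time $\widetilde O(nm^{1.5}/\varepsilon^d)$. They visit candidate translations along a space-filling curve and maintain shortest paths with the planar graph data structure of [13]. They name $\widetilde O(n^2/\varepsilon^2)$ as the baseline in the plane, and their main open problem is to achieve any bound of the form $\widetilde O(n^2f(1/\varepsilon))$.

### 1.1 Our results

Throughout, $n\ge m$ and $0<\varepsilon\le1$.

**Approximation algorithms.** Our main result solves this problem and attains the baseline.

**Theorem 1.** *Fix a dimension $d$ and a norm on $\mathbb R^d$. A randomized algorithm computes in time $\widetilde O(nm/\varepsilon^d)$ a translation $\tau$ that, with high probability, satisfies $d_{\rm DTW}(\pi,\sigma+\tau)\le(1+\varepsilon)\,d^T_{\rm DTW}(\pi,\sigma)$.*

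Near-quadratic time does not require randomization.

**Theorem 2.** *In the setting of Theorem 1, such a translation can be computed deterministically in time $\widetilde O(nm/\varepsilon^{d+1/2})$.*

Theorem 1 removes the factor $\sqrt m$ from the bound of [8]. Theorem 2 replaces it by $\sqrt{1/\varepsilon}$, which is smaller whenever $\varepsilon>1/m$.

**Lower bounds.** Approximating DTW under translation in the plane is at least as hard as approximating DTW itself [8, Appendix C]. Under the Gap Block Disjointness hypothesis, DTW has no deterministic constant-factor approximation in strongly subquadratic time, even on the line [19]. Under that hypothesis, the exponent of $n$ in Theorem 2 is therefore optimal for $n=m$ and constant $\varepsilon$. In Appendix B we show that the dependence on $d$ also has the right form.

**Theorem 3.** *Unless the Exponential Time Hypothesis (ETH) fails, there is no computable function $f$ such that Euclidean DTW under translation in $\mathbb R^d$ can be $(1+\varepsilon)$-approximated in time $f(d)\,(n/\varepsilon)^{o(d)}$.*

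### 1.2 Technical overview

**Sharing work between translations.** We take from [8] a rough initial approximation and the observation that a good translation lies near many of the points $\pi_i-\sigma_j$. This leaves $\widetilde O(m/\varepsilon^d)$ candidates, and we want to evaluate each in time $\widetilde O(n)$.

We cut the dynamic programming table into a hierarchy of square blocks. As in string alignment [5], a $c\times c$ block acts on its boundary by a Monge matrix, which can be applied in time $\widetilde O(c)$. We cannot afford one matrix per block and candidate. However, rounding the translation by $s$ changes the cost inside the block by only $O(cs)$. This is harmless if $s$ is about $\varepsilon$ times the typical distance on the traversal near the block. Different blocks may thus use different roundings.

**The entry vertex reveals the precision.** Shift the hierarchy at random, in the spirit of [6]. Then the vertex $(i,j)$ at which the optimal traversal enters a block is a fair sample of the traversal. Hence the matrix row used at $(i,j)$ only needs precision about $\varepsilon\|\pi_i-\sigma_j-\tau\|$ in $\tau$. This means $\widetilde O(\varepsilon^{-d})$ versions of each row, and $\widetilde O(nm/\varepsilon^d)$ entries in total.

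**Keeping the Monge property.** Rows computed for different translations do not form a Monge matrix. Searching an approximately Monge matrix would multiply the error at every level of the hierarchy. Our Splicing Lemma (Lemma 8) avoids this. Given a coarse Monge upper bound and a few rows of a finer Monge matrix, it produces a matrix that lies between the two, contains the given rows, and is exactly Monge.

**Removing randomness.** Without the random shift, we choose the precision from the number of nearby points $\pi_i-\sigma_j$, much as in approximate $k$-th nearest neighbor search [17]. A block then has $\widetilde O(c/\varepsilon^d)$ versions. We compress each version to size $\widetilde O(c/\sqrt\varepsilon)$ and multiply with the algorithm of [14]. Gorbachev [15] recently developed an approximate Monge algebra for edit distance. Our Compression Lemma (Lemma 10) belongs to that line of work, and we claim no priority for it. We prove the form that we need.

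## 2 Preliminaries & notation

We work on a real RAM and assume that the norm can be evaluated in constant time. After rescaling, $\|x\|_\infty\le\|x\|\le\kappa\|x\|_\infty$ for a constant $\kappa$. The notation $\widetilde O$ hides powers of $\log(n/\varepsilon)$, with exponents that may depend on $d$.

Let $V=[n]\times[m]$. For $z=(i,j)\in V$, put $p_z=\pi_i-\sigma_j$ and $w_\tau(z)=\|p_z-\tau\|$. A traversal has between $n$ and $2n-1$ vertices. For the analysis, fix an optimal translation $\tau^*$ and an optimal traversal $T$ for it. Write $w^*=w_{\tau^*}$ and $\delta^*=w^*(T)=d^T_{\rm DTW}(\pi,\sigma)$, where the weight of a set is the sum of its weights.

The algorithms first compute $\delta_0=d_{\rm DTW}(\pi,\sigma+p_{(1,1)})$. Since $(1,1)\in T$, we have $\|\tau^*-p_{(1,1)}\|\le\delta^*$. As in [8], the triangle inequality gives
$$\delta^*\le\delta_0\le 2n\delta^*.$$
If $\delta_0=0$ we are done, so assume $\delta_0>0$. Put $\Lambda=3\delta_0$.

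**Monge matrices.** The min-plus product is $(X\otimes Y)[u,v]=\min_x\,(X[u,x]+Y[x,v])$. Inequalities between matrices are entrywise. A real matrix $A$ is *Monge* if all its *densities*
$$A[u,v+1]+A[u+1,v]-A[u,v]-A[u+1,v+1]$$
are nonnegative. Equivalently, $A[u,v+1]-A[u,v]$ is nonincreasing in $u$.

We use the following standard facts [2, 14].

- Submatrices and min-plus products of Monge matrices are Monge.
- Adding constants to rows or columns preserves the Monge property.
- The leftmost minimum of a row moves weakly to the right as the row index grows.
- The SMAWK algorithm finds all row or column minima of a $q\times q$ Monge matrix with $O(q)$ entry accesses and $O(q)$ further time. In particular, it computes $y\otimes A$ for a vector $y$.

The *core* of a matrix is the list of its nonzero densities. Its *condensed representation* consists of the core, the first row and the first column. Only the deterministic algorithm uses the next result.

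**Theorem 4** (Gawrychowski, Gorbachev, Kociumaka [14]). *Let $X,Y$ be Monge matrices with all dimensions at most $q$ and total core size $\delta$, given in condensed representation. Then $X\otimes Y$ has core size at most $2\delta$. In deterministic time $O(q+\delta\log(2+\delta))$ one can compute its condensed representation and a data structure giving access to any entry in time $O(\log(2+\delta))$.*

Call a matrix with rows and columns indexed by an integer interval $[a,b]$ *admissible* if it is Monge, nonnegative, and zero at $(a,a)$ and $(b,b)$. Products of admissible matrices are admissible. We *pad* an admissible matrix $M$ to a larger interval by setting
$$\widehat M[u,v]=\begin{cases}\Lambda|u-v|&\text{if }u,v\le a\text{ or }u,v\ge b,\\ M[\bar u,\bar v]+\Lambda(|u-\bar u|+|v-\bar v|)&\text{otherwise,}\end{cases}$$
where $\bar u$ is the index of $[a,b]$ closest to $u$. The following lemma is proved in Appendix A.

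**Lemma 5.** *The matrix $\widehat M$ is admissible and agrees with $M$ on $[a,b]^2$. Outside $[a,b]^2$, it is zero on the diagonal and at least $\Lambda$ elsewhere. Padding adds at most one core element per new index.*

## 3 Approximating DTW under translation

We first reduce the problem to constructing a family of matrices with two properties. We then give a randomized and a deterministic construction. Set
$$K=\lfloor\log_2m\rfloor,\qquad\theta=\frac{\varepsilon}{216\kappa(K+1)},\qquad\eta=\frac{\varepsilon}{4(K+1)}.$$

### 3.1 Reduction to block matrices

**The dynamic program on diagonals.** The *diagonal* of $(i,j)$ is $i-j$. Start with a vector $y$ indexed by $\{-m,\dots,n\}$, with $y[0]=0$ and all other entries $\infty$. To *process* a vertex $z$ on diagonal $t$, set
$$y[t]\leftarrow w_\tau(z)+\min\{y[t-1],y[t],y[t+1]\}.$$
Process $V$ in any order that extends the coordinatewise order. When $z$ is processed, the three entries on the right hold the usual table values of its three predecessors. Hence at the end $y[n-m]=d_{\rm DTW}(\pi,\sigma+\tau)$.

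**Blocks.** Fix a shift $\xi\in\{0,\dots,2^K-1\}$. For $0\le k\le K$, the *squares of level $k$* are the sets $(\xi+a2^k,\ \xi+b2^k)+[2^k]^2$ with $a,b\in\mathbb Z$. A *block* is a square contained in $V$, and $c_B$ denotes the side length of a block $B$. A block of positive level has four children $B_1,\dots,B_4$, listed lexicographically.

We process the squares of level $K$ lexicographically, and the subsquares of each square recursively in the same way. This order extends the coordinatewise order, and it processes each block contiguously.

The maximal blocks partition $V$. There are $O(n/2^k)$ of them at level $k$. For $k=K$ this follows from $2^K>m/2$. For $k<K$ it holds because they lie within distance $2^{k+1}$ of the boundary of $V$. Thus
$$\sum_{B\text{ maximal}}c_B=\widetilde O(n),\qquad\sum_{B}c_B^2\le(K+1)nm.\tag{1}$$

Let $I_B$ consist of the diagonals meeting $B$ and one more index on each side, so $|I_B|=2c_B+1$. Processing $B$ replaces $y|_{I_B}$ by $y|_{I_B}\otimes D_{B,\tau}$ for a matrix $D_{B,\tau}$, and changes nothing else. At positive levels, $D_{B,\tau}$ is the product of the children's matrices, each extended by $0$ on the diagonal and $\infty$ off it.

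At any moment, the *state* of $T$ is the diagonal of its last processed vertex, or $0$ if there is none. Let $a_B$ and $b_B$ be the states just before and just after processing $B$. The *entry vertices* of $B$ are those whose first or second coordinate is minimal in $B$.

**Lemma 6.** *If $T$ meets $B$, then its first vertex $z_B$ in $B$ is an entry vertex, the diagonal of $z_B$ differs from $a_B$ by at most $1$, and $a_B,b_B\in I_B$. If $T$ misses $B$, then $a_B=b_B$, and this index is an endpoint of $I_B$ or lies outside $I_B$.*

The proof is in Appendix A.

**Cells.** The *root cell* is the cube of side $2\delta_0$ centered at $p_{(1,1)}$. It contains $\tau^*$. The *cells* are its dyadic subcubes down to depth $h=\lceil\log_2(2n^2/\theta)\rceil$. We never list all of them. A cell $C$ has side $s_C$, center $\tau_C$ and parent $C^\uparrow$.

A vertex $z$ is *near* $C$ if the $L_\infty$-distance from $p_z$ to $C$ is at most $s_C/\theta$. Each vertex is near $O(\theta^{-d})$ cells per depth. So it is near $\widetilde O(\varepsilon^{-d})$ cells in total, and these can be listed in the same time. Note that
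$$\text{if }\tau^*\in C\text{ and }s_C\ge\theta w^*(z),\text{ then }z\text{ is near }C.\tag{2}$$
Define $w_C(z)=\min\{\Lambda,\ \|p_z-\tau_C\|+\kappa s_C/2\}$. For every $\tau\in C$, the triangle inequality gives
$$\min\{\Lambda,w_\tau(z)\}\le w_C(z)\le w_\tau(z)+\kappa s_C,\qquad w_C(z)\le w_{C^\uparrow}(z).\tag{3}$$

**Block matrices.** We will define, mostly implicitly, an admissible matrix $M_{B,C}$ on $I_B$ for every block $B$ and cell $C$. For $B=\{z\}$ and $w=w_C(z)$, we use the admissible matrix
$$M_{B,C}=\begin{pmatrix}0&w&w+\Lambda\\w+\Lambda&w&w+\Lambda\\w+\Lambda&w&0\end{pmatrix},$$
computed on demand. For a block of positive level, pad the children's matrices to $I_B$ and let
$$A_{B,C}=\widehat M_{B_1,C}\otimes\widehat M_{B_2,C}\otimes\widehat M_{B_3,C}\otimes\widehat M_{B_4,C}.$$
The matrix $M_{B,C}$ will be a substitute for $A_{B,C}$. We require two properties.

- **(P1)** For every block $B$ of positive level and every cell $C$, there is a cell $C'\supseteq C$ with $M_{B,C}\ge A_{B,C'}$.
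- **(P2)** The blocks of positive level met by $T$ can be assigned numbers $\rho_B\ge0$ with $\sum_Bc_B\rho_B\le18K\delta^*$ such that the following holds. For each such $B$ and each cell $C\ni\tau^*$, there is a cell $C'\supseteq C$ with
$$s_{C'}\le s_C+2\theta\rho_B\qquad\text{and}\qquad M_{B,C}[a_B,b_B]\le(1+\eta)A_{B,C'}[a_B,b_B].$$

**Evaluating candidates.** A cell is a *candidate* if at least $n/2$ vertices are near it. For each candidate $C$, start with $y[0]=0$ and all other entries equal to $\Lambda$. For each maximal block $B$, in processing order, replace $y|_{I_B}$ by $y|_{I_B}\otimes M_{B,C}$. Let $\Phi(C)$ be the final value of $y[n-m]$. Output the center of a candidate minimizing $\Phi$.

**Lemma 7** (Correctness). *If entries of the matrices $M_{B,C}$ are accessible in time $\widetilde O(1)$, this procedure takes time $\widetilde O(nm/\varepsilon^d)$. If (P1) and (P2) hold, its output $\tau$ satisfies $d_{\rm DTW}(\pi,\sigma+\tau)\le(1+\varepsilon)\delta^*$.*

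*Proof.* There are $\widetilde O(nm/\varepsilon^d)$ pairs of a vertex and a cell that it is near. Listing and sorting them yields the candidates, of which there are $\widetilde O(m/\varepsilon^d)$. By (1) and SMAWK, each is evaluated in time $\widetilde O(n)$.

*Lower bound on $\Phi$.* Write $X\wedge\Lambda$ for the entrywise minimum with $\Lambda$. Nonnegative matrices satisfy $(X\wedge\Lambda)\otimes(Y\wedge\Lambda)\ge(X\otimes Y)\wedge\Lambda$. We claim that $M_{B,C}\ge D_{B,\tau}\wedge\Lambda$ for all $\tau\in C$. At level $0$ this follows from (3). At higher levels it follows by induction from (P1) and Lemma 5, since $\tau\in C\subseteq C'$. Consequently,
$$\Phi(C)\ge\min\{\Lambda,\ d_{\rm DTW}(\pi,\sigma+\tau_C)\}.\tag{4}$$

*Upper bound on $\Phi$.* Let $B$ be a block of level $k$ met by $T$. Let $R_B$ be the sum of $c_{B'}\rho_{B'}$ over the blocks $B'\subseteq B$ of positive level met by $T$. We claim that every cell $C\ni\tau^*$ satisfies
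$$M_{B,C}[a_B,b_B]\le(1+\eta)^k\bigl(w^*(T\cap B)+\kappa s_C|T\cap B|+4\kappa\theta R_B\bigr).\tag{5}$$
For $k=0$, the index $b_B$ is the middle one, and (5) follows from (3).

For $k>0$, take $C'$ from (P2). Following the states of $T$ through the four children gives
$$A_{B,C'}[a_B,b_B]\le\sum_{i=1}^4\widehat M_{B_i,C'}[a_{B_i},b_{B_i}].$$
Children missed by $T$ contribute zero, by Lemmas 5 and 6. We apply induction to the others with the cell $C'$. Since $|T\cap B|\le2c_B$, we have
$$\kappa s_{C'}|T\cap B|\le\kappa s_C|T\cap B|+4\kappa\theta c_B\rho_B,$$
and (5) follows.

The root has side at least $2\delta^*$, and the deepest cells have side at most $\theta\delta_0/n^2\le2\theta\delta^*/n$. So some cell $C^*\ni\tau^*$ has side between $2\theta\delta^*/n$ and $4\theta\delta^*/n$. At least $n/2$ vertices of $T$ have weight at most $2\delta^*/n$, so $C^*$ is a candidate by (2). Follow the states of $T$ through the maximal blocks, where missed blocks again cost nothing. Summing (5) gives
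$$\Phi(C^*)\le(1+\eta)^K\bigl(1+8\kappa\theta+72\kappa\theta K\bigr)\delta^*\le(1+\varepsilon/3)^2\delta^*\le(1+\varepsilon)\delta^*.$$
This is less than $\Lambda$, so (4) completes the proof. ∎

### 3.2 Randomized algorithm

The following lemma is our main tool. It is essential that a query makes only *one* access to $U$, because $U$ will itself be represented by such a data structure.

**Lemma 8** (Splicing). *Let $A\le U$ be $q\times q$ Monge matrices, and let $H$ be a set of rows containing the first and the last row. There is a Monge matrix $M$ with $A\le M\le U$ that agrees with $A$ on the rows in $H$.*

*Given these rows of $A$, we can build a data structure for $M$ with $O(|H|q\log^2q)$ accesses to $U$ and $O(|H|q\log^3q)$ further time. It returns any entry of $M$ with at most one access to $U$ and $O(\log q)$ further time.*

*Proof.* We store the rows in $H$ explicitly and treat each gap between consecutive rows $f<g$ of $H$ separately. Write $\Delta_u(v)=A[u,v+1]-A[u,v]$. For $f<u<g$, the Monge property gives $\Delta_g\le\Delta_u\le\Delta_f$. Define
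$$N[x,v]=\begin{cases}A[f,v]-A[f,x]&\text{if }x\le v,\\A[g,v]-A[g,x]&\text{if }x\ge v,\end{cases}\qquad M[u,v]=\min_x\bigl(U[u,x]+N[x,v]\bigr).$$

*The inequalities.* Taking $x=v$ shows that $M\le U$. Summing the bounds on $\Delta_u$ gives $N[x,v]\ge A[u,v]-A[u,x]$. Together with $U\ge A$, this shows that $M\ge A$.

*The Monge property.* We have
$$N[x,v+1]-N[x,v]=\begin{cases}\Delta_f(v)&\text{if }x\le v,\\\Delta_g(v)&\text{if }x>v.\end{cases}\tag{6}$$
Hence $N$ is Monge, and so are the rows of $M$ inside the gap, being rows of $U\otimes N$. By (6), these rows also satisfy
$$\Delta_g(v)\le M[u,v+1]-M[u,v]\le\Delta_f(v).$$
So $M[u,v+1]-M[u,v]$ is nonincreasing over the rows $f,\dots,g$, and therefore over all rows.

*Queries.* Let $\chi(u,v)$ be the smallest minimizer $x$ in the definition of $M[u,v]$. It suffices to find $\chi(u,v)$ without accessing $U$. Since $U$ is Monge, $\chi(u,v)$ is nondecreasing in $u$. Moreover,
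$$\chi(u,v)<v\ \Rightarrow\ \chi(u,v-1)=\chi(u,v),\qquad\chi(u,v)>v\ \Rightarrow\ \chi(u,v+1)=\chi(u,v).\tag{7}$$
Indeed, by (6), passing from $v$ to $v-1$ changes all terms with $x<v$ by the same amount, and the other terms by at least that amount. Likewise, passing from $v$ to $v+1$ changes all terms with $x>v$ by the same amount, and the other terms by at least that amount.

For each column $v$, store the first row $\alpha_v$ of the gap with $\chi(u,v)\ge v$ and the first row $\beta_v$ with $\chi(u,v)>v$. Use the value $g$ if no such row exists. By (7):

- if $\alpha_v\le u<\beta_v$, then $\chi(u,v)=v$;
- if $u<\alpha_v$, then $\chi(u,v)$ is the largest $x<v$ with $\alpha_x\le u$;
- if $u\ge\beta_v$, then $\chi(u,v)$ is the smallest $x>v$ with $\beta_x>u$.

A balanced tree storing range minima of $\alpha$ and range maxima of $\beta$ supports these searches in time $O(\log q)$.

*Preprocessing.* Binary search finds all $\alpha_v$ and $\beta_v$ with $O(q\log q)$ evaluations of $\chi$. An evaluation needs a prefix minimum in one row of the Monge matrix $U[u,x]-A[f,x]$, and a suffix minimum in one row of the Monge matrix $U[u,x]-A[g,x]$.

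For each of these two matrices, we build a balanced binary tree on the columns, similarly to [18]. Each node stores the first row in which the minimum over its right child is strictly smaller than the minimum over its left child. By monotonicity of leftmost minima, the same then holds in all later rows. So for any node and row, we find the position of the leftmost minimum by descending the tree, with no access to $U$.

Working bottom-up, we compute the row stored at a node by binary search with $O(\log q)$ accesses. Afterwards, a prefix or suffix minimum takes $O(\log q)$ accesses and time $O(\log^2q)$. Summing over the fewer than $|H|$ gaps gives the stated bounds. ∎

**The construction.** Choose $\xi$ uniformly at random. Let $B$ be a block of positive level. Call $u\in I_B$ a *hub* of $(B,C)$ if $C$ is the root, or if some entry vertex of $B$ on diagonal $u-1$, $u$ or $u+1$ is near $C$. We define the matrices by increasing level of $B$, and for each $B$ by increasing depth of $C$.

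1. If $C$ is the root, let $M_{B,C}=A_{B,C}$.
2. If $(B,C)$ has no hub, let $M_{B,C}=M_{B,C^\uparrow}$ and store nothing.
3. Otherwise, obtain $M_{B,C}$ from Lemma 8 with $A=A_{B,C}$ and $U=M_{B,C^\uparrow}$. Here $H$ consists of the hubs and the first and last row.

**Lemma 9.** *The matrices are well defined and admissible. We have $A_{B,C}\le M_{B,C}$, with equality on the hub rows. If $C$ is not the root, then $M_{B,C}\le M_{B,C^\uparrow}$.*

*Proof.* We use induction in the order of the construction. The statement is clear for the root. For any other cell, the children of $B$ satisfy $M_{B_i,C}\le M_{B_i,C^\uparrow}$, by (3) at level $0$ and by induction otherwise. Padding and products are monotone, so
$$A_{B,C}\le A_{B,C^\uparrow}\le M_{B,C^\uparrow}.$$
This proves the claim in case 2 and verifies the hypothesis of Lemma 8 in case 3. Finally, a Monge matrix between two admissible matrices is admissible. ∎

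*Proof of Theorem 1.* We keep the pairs $(B,C)$ that have a hub in a search tree. To access an entry of $M_{B,C}$, we walk from $C$ towards the root. Each step costs $\widetilde O(1)$ and causes at most one access for the parent cell. Since $h=\widetilde O(1)$, an access takes time $\widetilde O(1)$.

A row of $A_{B,C}$ is computed by vector-matrix products with the padded matrices of the children, in time $\widetilde O(c_B)$. So Lemma 8 builds $M_{B,C}$ in time $\widetilde O(c_B)$ per hub. The block has $2c_B-1$ entry vertices, and each is near $\widetilde O(\varepsilon^{-d})$ cells. It therefore has $\widetilde O(c_B/\varepsilon^d)$ hubs over all cells. By (1), the construction takes time $\widetilde O(nm/\varepsilon^d)$.

Property (P1) holds with $C'=C$ by Lemma 9. For (P2), let $\rho_B=w^*(z_B)$. Given $C\ni\tau^*$, let $C'\supseteq C$ be the smallest cell such that $a_B$ is a hub of $(B,C')$. Lemma 9 gives
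$$M_{B,C}[a_B,b_B]\le M_{B,C'}[a_B,b_B]=A_{B,C'}[a_B,b_B].$$
Suppose $C'\ne C$, and let $C''$ be the child of $C'$ containing $C$. Then $a_B$ is not a hub of $(B,C'')$, so $z_B$ is not near $C''$ by Lemma 6. By (2), we get $s_{C'}=2s_{C''}<2\theta\rho_B$. In either case $s_{C'}\le s_C+2\theta\rho_B$.

The traversal $T$ does not depend on $\xi$. A fixed vertex is an entry vertex of a block of level $k$ with probability at most $2\cdot2^{-k}$. Hence
$$\mathbb E\Bigl[\sum_Bc_B\rho_B\Bigr]\le\sum_{k=1}^K\sum_{z\in T}2^k\cdot2^{1-k}\,w^*(z)=2K\delta^*.$$
By Markov's inequality, (P2) holds with probability at least $8/9$, and then Lemma 7 applies. We repeat the algorithm $O(\log n)$ times, compute the DTW distance for each output, and return the best translation. ∎

### 3.3 Deterministic algorithm

With a fixed shift, the entry vertices of $T$ may be atypical. We therefore recompute whole matrices, but in compressed form.

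**Lemma 10** (Compression). *Let $A$ be an admissible $q\times q$ matrix, where $q-1\ge2$ is a power of two. Suppose that any two nonzero entries are within a factor $W\ge2$ of each other. With $O(q\,\eta^{-1/2}\log^2q\,\log W)$ entry accesses and time, we can compute the condensed representation of an admissible matrix $M$ with $A\le M\le(1+\eta)A$.*

*Proof.* The *mass* of a box $R=[u_0,u_1]\times[v_0,v_1]$ is the sum of its densities,
$$\mu(R)=A[u_0,v_1]+A[u_1,v_0]-A[u_0,v_0]-A[u_1,v_1].$$
Start with the whole matrix, a box of side $q-1$. Split a box $R$ into four equal boxes with shared boundaries whenever its side exceeds $1$ and $\mu(R)>\eta\min_RA$. SMAWK performs this test in time linear in the side.

On each final box $R$, define
$$M[u,v]=\min_{i\in\{0,1\}}\bigl(A[u,v_i]+A[u_i,v]-A[u_i,v_i]\bigr).$$
The two terms exceed $A[u,v]$ by $\mu([u_0,u]\times[v_0,v])$ and $\mu([u,u_1]\times[v,v_1])$, respectively. So $M=A$ on the boundary of $R$, and the definitions on neighboring boxes agree. Also $A\le M\le A+\mu(R)$ on $R$. A box of side $1$ consists of boundary entries only, so $A\le M\le(1+\eta)A$ everywhere.

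On a final box of side $s$, the matrix $M$ is the product of an $(s+1)\times2$ and a $2\times(s+1)$ Monge matrix. It is therefore Monge there, and Theorem 4 computes its core in time $O(s\log(2+s))$. Every contiguous $2\times2$ submatrix lies in a final box, so $M$ is Monge and hence admissible.

It remains to bound the total side length of the split boxes. Fix a side $s$. The boxes of this side form a $t\times t$ array with $t=(q-1)/s$. Divide the split boxes into $O(\log W)$ classes, according to whether their minimum is zero (put $\alpha=0$) or lies in a dyadic range $(\alpha/2,\alpha]$. A box of class $\alpha$ contains an entry of value at most $\alpha$ and has mass greater than $\eta\alpha/2$.

Put $\gamma=\lceil\eta^{-1/2}\rceil$. We show that each class has $O(t\gamma)$ boxes. This is clear if $t<\gamma$. Otherwise, group the array into tiles of $\gamma\times\gamma$ boxes. The tiles form $O(t/\gamma)$ antidiagonals.

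On one antidiagonal, consider the two extreme tiles containing a box of the class. If they differ, choose an entry of value at most $\alpha$ in each. These entries are the upper right and lower left corners of a rectangle that contains all tiles between them. As $A\ge0$, this rectangle has mass at most $2\alpha$. So the tiles in between contain at most $4/\eta$ boxes of the class. The whole antidiagonal thus contains at most $2\gamma^2+4/\eta\le6\gamma^2$ of them, which proves the bound $O(t\gamma)$.

Summing over classes and sides, the split boxes have total side length $O(q\gamma\log q\log W)$. Every box that we examine is the whole matrix or one of the four parts of a split box. The lemma follows. ∎

*Proof of Theorem 2.* Let $\xi=0$. For a block $B$ of positive level, let $B^+$ be the part of $V$ covered by $B$ and the eight surrounding squares of the same level. Call a cell $C$ *active* for $B$ if it is the root, or if at least $c_B/2$ vertices of $B^+$ are near it. If $C$ is active, obtain $M_{B,C}$ by applying Lemma 10 to $A_{B,C}$. Otherwise let $M_{B,C}=M_{B,C^\uparrow}$.

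Thus $A_{B,C'}\le M_{B,C}\le(1+\eta)A_{B,C'}$, where $C'\supseteq C$ is the smallest active cell. This gives (P1).

For (P2), suppose that $T$ meets $B$, and put $\rho_B=2w^*(T\cap B^+)/c_B$. Since $|T|\ge n\ge c_B$, there are $c_B$ consecutive vertices of $T$ that include a vertex of $B$. They all lie in $B^+$, and at least half of them have weight at most $\rho_B$. By (2), every cell containing $\tau^*$ with side at least $\theta\rho_B$ is active. So for $C\ni\tau^*$, either $C'=C$ or $s_{C'}<2\theta\rho_B$. Each vertex lies in at most nine sets $B^+$ per level, so $\sum_Bc_B\rho_B\le18K\delta^*$. This proves (P2).

We turn to the running time. By induction on the level, every nonzero matrix entry is at least $\min\{\Lambda,\kappa\delta_02^{-h}\}$, and every entry at level $k$ is $O(8^k\Lambda)$. Hence $\log W=O(\log(n/\varepsilon))$, and each $M_{B,C}$ has core size $\widetilde O(c_B/\sqrt\varepsilon)$.

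By Lemma 5 and Theorem 4, time $\widetilde O(c_B/\sqrt\varepsilon)$ suffices to obtain fast access to $A_{B,C}$. The same time suffices to compress it and to prepare $M_{B,C}$ for access in time $\widetilde O(1)$. For an inactive cell, we walk up to its smallest active ancestor.

Since $|B^+|\le9c_B^2$, the block has $\widetilde O(c_B/\varepsilon^d)$ active cells, and we can list them in time $\widetilde O(c_B^2/\varepsilon^d)$. Each block thus costs $\widetilde O(c_B^2/\varepsilon^{d+1/2})$. The theorem follows from (1) and Lemma 7. ∎

## 4 Conclusion and open problems

For fixed dimension and accuracy, optimizing over all translations costs only polylogarithmic factors more than the standard dynamic program for a single translation. Three questions remain open.

- Can time $\widetilde O(nm/\varepsilon^d)$ be achieved deterministically? Our deterministic algorithm loses a factor $\varepsilon^{-1/2}$.
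- What is the best exponent of $1/\varepsilon$? Theorem 3 forces linear growth in $d$ but does not determine the constant. For the Euclidean norm, smoothness might allow an exponent below $d$.
- Is quadratic time necessary for randomized algorithms when $\varepsilon$ is constant? The lower bound of [19] for this regime covers only deterministic algorithms.

## A Deferred proofs

*Proof of Lemma 5.* Cut both index ranges at $a$ and $b$. This gives nine closed rectangles, and every contiguous $2\times2$ submatrix lies in one of them. The two defining formulas agree on shared boundaries because $M[a,a]=M[b,b]=0$.

The central rectangle contains $M$. The two other rectangles on the diagonal contain $\Lambda|u-v|$, which is Monge and has nonzero densities only on the diagonal. On each of the remaining six rectangles, $\bar u$ or $\bar v$ is constant. There $\widehat M$ is a function of $u$ plus a function of $v$, so its densities vanish. The claims about individual entries are immediate from the definition. ∎

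*Proof of Lemma 6.* Regard $(0,0)$ as a vertex of $T$ that is processed at the start. The vertices of $T$ are processed in their order along $T$. Consecutive vertices differ by at most $1$ in each coordinate and in their diagonals. This gives the first statement.

Now suppose that $T$ misses $B$, so $a_B=b_B$. Let $z$ be the last vertex of $T$ processed before $B$. Assume for a contradiction that some $z'\in B$ lies on the diagonal of $z$. Since $z'$ is processed after $z$, we have $z'\ge z+(1,1)$ coordinatewise. So $z\ne(n,m)$, and the successor $z^+$ of $z$ on $T$ satisfies $z^+\le z'$. Thus $z^+$ is processed no later than $z'$. By the choice of $z$, it is not processed before $B$. Hence $z^+\in B$, a contradiction. ∎

## B Lower bound

We reduce from $k$-Clique. Under ETH, this problem has no $f(k)t^{o(k)}$-time algorithm on graphs with $t$ vertices [12]. Our reduction encodes vertices on circles in orthogonal planes, as in [11]. It passes through the problem of choosing one point per set close to a common center, as in [4]. A similar dependence on $d$ is known for the exact Earth Mover's distance under translation [10].

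*Proof of Theorem 3.* Let $G$ be a graph on $[t]$ with at least one edge. Let $3\le k\le t$ and $\ell=\binom k2\le t^2/2$. The rational unit vectors
$$e(a)=\frac{(t^2-a^2,\ 2at)}{t^2+a^2},\qquad a\in[t],$$
have pairwise distances $2t|a-b|/\sqrt{(t^2+a^2)(t^2+b^2)}\ge1/t$.

For $1\le i<j\le k$, define $S_{ij}\subset(\mathbb R^2)^k$ as follows. For each ordered pair $(a,b)$ of adjacent vertices, it contains the point with $e(a)$ in plane $i$, with $e(b)$ in plane $j$, and with zeros elsewhere.

**Squared distances.** Choose one point from each $S_{ij}$. For $i\ne j$, let $e_{ij}$ be the component in plane $i$ of the point chosen for $\{i,j\}$. The sum of squared distances to the chosen points is minimized at their centroid, where it equals
$$2\ell-\frac1\ell\sum_i\Bigl\|\sum_{j\ne i}e_{ij}\Bigr\|^2=Y+\frac1\ell\sum_i\sum_{\substack{j<j'\\ j,j'\ne i}}\|e_{ij}-e_{ij'}\|^2,\qquad Y=2\ell-\frac{k(k-1)^2}{\ell}.$$
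The last sum vanishes exactly when the choices describe a $k$-clique. Hence $\min_x\sum_{i<j}\operatorname{dist}(x,S_{ij})^2$ equals $Y$ if $G$ has a $k$-clique, and is at least $Y+t^{-4}$ otherwise.

**Distances.** Let $L=6t^3$ and $d=2k+1$. Let $Z_1,\dots,Z_{2\ell}\subset\mathbb R^d$ be the sets $S_{ij}\times\{L\}$ and $S_{ij}\times\{-L\}$, and put $F(\tau)=\sum_r\operatorname{dist}(\tau,Z_r)$. At $\tau=(x,x_0)$, the two sets for $\{i,j\}$ contribute at least
$$2\sqrt{L^2+\operatorname{dist}(x,S_{ij})^2},$$
with equality for $x_0=0$.

Projecting $x$ onto the ball of radius $\sqrt2$ around the origin increases none of these distances. So when minimizing $F$, we may assume that $x_0=0$, that $\|x\|\le\sqrt2$, and hence that $\operatorname{dist}(x,S_{ij})^2\le8$. For $0\le\lambda\le8$,
$$L+\frac\lambda{2L}-\frac8{L^3}\le\sqrt{L^2+\lambda}\le L+\frac\lambda{2L}.$$
Put $X=2\ell L+Y/L\le7t^5$ and $\gamma=1/(12t^7)$. If $G$ has a $k$-clique, then $F(\tau)\le X$ for some $\tau$ with $\|\tau\|\le\sqrt2$. Otherwise, every $\tau$ satisfies
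$$F(\tau)\ge X+\frac{1}{t^4L}-\frac{16\ell}{L^3}\ge X+\gamma.$$

**The curves.** Let $N=432t^{14}$, $D=10^6t^{19}$ and $o_r=(rD,0,\dots,0)$. For $r=1,\dots,2\ell$ in turn, the curve $\pi$ lists the points of $o_r+Z_r$, and the curve $\sigma$ lists $N$ copies of $o_r$. Then $\pi$ has at most $t^4$ vertices, and all points of the sets $Z_r$ have norm at most $2L$.

Suppose that $G$ has a $k$-clique, and take $\tau$ as above. For each $r$, match all copies of $o_r+\tau$ to the nearest point of $o_r+Z_r$. Match each other point of this set to the first or last copy, as the order requires. This traversal costs at most
$$NX+3Lt^4\le N(X+\gamma/2).$$

Suppose that $G$ has no $k$-clique, and let $\tau$ be arbitrary. If $\|\tau\|>D/4$, then the first pair alone costs more than $D/4-2L\ge N(X+\gamma)$. Otherwise, the point of $\pi$ nearest to $o_r+\tau$ lies in $o_r+Z_r$. Every vertex of $\sigma$ is matched at least once, so each traversal costs at least $NF(\tau)\ge N(X+\gamma)$.

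The two cases differ by a factor of at least $1+\gamma/(3X)\ge1+1/(252t^{12})$. So a $(1+\varepsilon)$-approximation with $\varepsilon=1/(300t^{12})$ decides $k$-Clique. The curves have $t^{O(1)}$ vertices and rational coordinates with $O(\log t)$ bits. An algorithm with running time $f(d)(n/\varepsilon)^{o(d)}$ would therefore solve $k$-Clique in time $f(2k+1)\,t^{o(k)}$, contradicting ETH. ∎

The same proof applies to randomized algorithms under the randomized version of ETH.
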